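\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
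\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Shalika germs for $GL_n$ from Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Kivinen and Tsai for the Shalika germs of tamely ramified elements in $GL_n(F)$, where $F$ is any nonarchimedean local field. An elementary descent argument allows us to replace the orbital integral by Haar measure in the inductive step. Dyck paths then appear because Newton polygons of matrices and convex hulls of lattice paths obey the same recursion. The proof uses no representation theory, no Hecke algebras and no elliptic Hall algebra.
\end{abstract}

\maketitle

\section{Introduction}

Shalika germs \cite{Sh} are the coefficients that express a regular semisimple orbital integral in terms of nilpotent ones. Kivinen and Tsai \cite{KT} computed them for all tamely ramified elements of $GL_n$ over a nonarchimedean local field. Their answer is a symmetric function built from rational Dyck paths. In this paper we prove their formula by linear algebra over the local field and its residue field.

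We begin with the earlier approaches. The proof in \cite{KT} translates a recursion of Waldspurger \cite{W1,W2} into Dyck paths. That recursion rests on truncated characters of induced Steinberg representations, and its extension to positive characteristic in \cite{KT} uses the cocenter of the affine Hecke algebra \cite{HN}. Over $\F_q((t))$, Oblomkov \cite{O1} showed without tameness that each step of the recursion is given by a universal matrix. He also works with the cocenter, and he announces the Dyck path formula for this matrix as a consequence of \cite{KT}. In \cite{O2} he proves a motivic two-variable refinement for plane branches, in which the matrix is identified through the character formulas of \cite{BAHM,KO}. We use none of these results, and we do not recover the refinements in \cite{O1,O2}.

\subsection{Main results}
Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F_q$. The valuation $\val$ on $\overline F$ has $\val\varpi=1$. Put $G=GL_n(F)$, $K=GL_n(\cO)$ and $\fg=\fgl_n(F)$, and give $K$ volume $1$.

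For $\gamma\in\fgl_n(\cO)$ regular semisimple, $I_\gamma$ is the orbital integral, normalized by giving volume $1$ to the maximal compact subgroup of the centralizer. Let $\Gamma_\lambda(\gamma)$, $\lambda\vdash n$, be its Shalika germs (Subsection \ref{ss:germs}). The \emph{orbital symmetric function} of \cite{KT} is
\[
\ff_\gamma=\sum_{\lambda\vdash n}\Gamma_{\lambda^t}(\gamma)\,\tilde h_\lambda,
\qquad
\tilde h_\lambda=\prod_i\tilde h_{\lambda_i},
\qquad
\tilde h_j=(1-q)\cdots(1-q^j)\,h_j\Big[\frac{X}{1-q}\Big].
\]

Let $a\ge0$ and $b\ge1$ be coprime. Let $\mathbb D_{a,b,\ell}$ be the set of lattice paths from $(0,0)$ to $(b\ell,a\ell)$, with north and east steps, that stay weakly below the diagonal. Write $\area(\pi)$ for the number of whole squares between $\pi$ and the diagonal. Write $e_\pi$ and $h_\pi$ for the products of the $e_j$ and of the $h_j$ over the lengths $j$ of the horizontal runs of $\pi$. Define $\Q(q)$-algebra endomorphisms of the ring of symmetric functions by
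\[
\varphi_{a/b}(e_\ell)=\sum_{\pi\in\mathbb D_{a,b,\ell}}q^{\area(\pi)}e_\pi,
\qquad
\psi_{a/b}(h_\ell)=\sum_{\pi\in\mathbb D_{a,b,\ell}}q^{-\area(\pi)}h_\pi .
\]
They are conjugate under the involution $\omega\colon e_j\leftrightarrow h_j$ combined with $q\mapsto q^{-1}$. In formulas involving these maps, $q$ is a variable that is specialized at the end.

Suppose that $E=F(\gamma)$ is a tamely ramified field extension of degree $n$ and residue degree $f_E$. Letting $\sigma,\sigma'$ run over the $F$-embeddings $E\to\overline F$, put
\[
\Xi(\gamma)=\frac12\sum_{\sigma\ne\sigma'}\val(\sigma\gamma-\sigma'\gamma)-\frac{n-f_E}{2}.
\]
If $E/F$ is totally ramified, $\gamma$ is called \emph{inertially elliptic}. For a suitable $\varpi$ we then have $E=F(\varpi^{1/n})$ and $\gamma=\sum_r a_r\varpi^r$, with $r\in\frac1n\Z_{\ge0}$ and $a_r\in\cO^\times\cup\{0\}$. Let $r_k<\dots<r_1$ be those exponents occurring in this sum that are not in the group generated by $1$ and the smaller exponents that occur. The \emph{Newton pairs} of $\gamma$ are the pairs $(p_i,q_i)$ of coprime positive integers with $r_i=\sum_{j\ge i}q_j/(p_j\cdots p_k)$.

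\begin{theorem}[{\cite[Theorem 1.8]{KT}}]\label{thm:main}
Let $\gamma\in\fgl_n(\cO)$ be tamely ramified and inertially elliptic, with Newton pairs $(\vec p,\vec q)$, and put $\ff_{\vec p,\vec q}=\varphi_{q_k/p_k}\cdots\varphi_{q_1/p_1}(e_1)$. Then
\[
\ff_\gamma=q^{\Xi(\gamma)}\,\omega\,\ff_{\vec p,\vec q}\big|_{q\mapsto q^{-1}}.
\]
In particular, the Shalika germs of $\gamma$ are determined by $q$ and the Newton pairs.
\end{theorem}

We prove the version for all tame elliptic elements at the same time. Its invariants are triples $(f_i,q_i,p_i)$, recalled in Definition \ref{def:tower}. Let $\tau_f$ raise every variable of a symmetric function to the $f$-th power, and let $\tau'_f$ do this and also send $q$ to $q^f$.

\begin{theorem}[{cf.\ \cite[Theorem 5.27]{KT}}]\label{thm:general}
Let $\gamma\in\fgl_n(\cO)$ be elliptic and tamely ramified, with invariants $(f_i,q_i,p_i)_{1\le i\le k}$. Then
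\[
\ff_\gamma=q^{\Xi(\gamma)}\,\psi_{q_k/p_k}\tau'_{f_k}\cdots\psi_{q_1/p_1}\tau'_{f_1}(h_1).
\]
\end{theorem}

Parahoric orbital integrals and non-elliptic elements are covered by Lemma \ref{lem:germs} and Remark \ref{rmk:levi}.

The idea is to prove the inductive step for \emph{every} invariant distribution $D$ supported on matrices whose eigenvalues all have the same valuation $s$. To such a $D$ we attach two symmetric functions $\ff(D)$ and $\ff^s(D)$. For $D=I_\gamma$ the first is $\ff_\gamma$, and the second comes from a general linear group over an extension of $F$. We show that $\ff(D)$ is a power of $q$ times $\psi_s(\ff^s(D))$, in three steps.
\begin{enumerate}
\item Both functions are multiplicative under parabolic induction (Lemma \ref{lem:mult}).
\item If $\ff^s(D)=0$, then $\ff(D)=0$ (Proposition \ref{prop:descent}).
\item For Haar measure, $\ff^s(D)$ is a multiple of $h_\ell$ and $\ff(D)$ is a sum over Dyck paths (Lemma \ref{lem:haartop} and Proposition \ref{prop:haar}).
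\end{enumerate}
Since the $h_\ell$ generate the ring of symmetric functions, this is enough.

Several ingredients have precedents. The induction along a tower of fields and the test functions behind $\ff^s$ are Waldspurger's \cite{W2}. Multiplicativity is used in \cite{KT,O1}, and (2) is a form of the universality obtained there from the cocenter. Our proof of (2) is an elementary variant of the descent in the homogeneity theorems of Waldspurger and DeBacker \cite{W3,DB}, which Tsai \cite{Ts} applied to germs. The induction in (3) is modelled on Harder--Narasimhan recursions \cite{Re}, and the Iwahori case of \eqref{eq:shift} is closely related to the $q$-enumeration of juggling patterns \cite{ER}. The new point is the use of Haar measure to identify the operator. Apart from standard facts on local fields and parabolic induction, we quote only the theorem of Fine and Herstein \cite{FH} that there are $q^{j^2-j}$ nilpotent $j\times j$ matrices over $\F_q$.

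\subsection{Outline of the paper}
Sections \ref{sec:dist}, \ref{sec:descent} and \ref{sec:haar} carry out the three steps above. Section \ref{sec:proof} combines them and proves the theorems; tameness is used only there. Section \ref{sec:examples} contains examples.

\section{Invariant distributions and germ expansions}\label{sec:dist}

In this section we define $\ff(D)$ and $\ff^s(D)$, show that they are multiplicative, and relate the first to Shalika germs. A \emph{distribution} always means a conjugation-invariant linear form on $C_c^\infty(\fg)$. We write $D(S)$ for its value on the characteristic function of a compact open set $S$.

\subsection{Filtrations}
A \emph{filtration} of $F^n$ is a decreasing, left-continuous family of lattices $\Lambda=(\Lambda_t)_{t\in\R}$ with $\Lambda_{t+1}=\varpi\Lambda_t$. Put $\gr_t\Lambda=\Lambda_t/\Lambda_{t+}$. Identifying $\gr_t$ with $\gr_{t+1}$ by means of $\varpi$, we obtain an $n$-dimensional $\F_q$-space $\gr\Lambda$ graded by $\R/\Z$. We record its dimensions in the monomial
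\[
z^\Lambda=\prod_{t\in\R/\Z}z_t^{\dim\gr_t\Lambda}.
\]
The filtrations with a given monomial form one $G$-orbit. Those among them with $\Lambda_0=\cO^n$ are the flags of a fixed type in $\F_q^n$, and form one $K$-orbit. Let $G_\Lambda$ be the stabilizer of $\Lambda$; it maps onto the group of graded automorphisms of $\gr\Lambda$. Put
\[
\fg_{\Lambda,r}=\{X\in\fg: X\Lambda_t\subset\Lambda_{t+r}\text{ for all }t\},
\qquad
\fg_{\Lambda,r+}=\bigcup_{r'>r}\fg_{\Lambda,r'}.
\]
The quotient $\fg_{\Lambda,r}/\fg_{\Lambda,r+}$ is the space $\End^r(\gr\Lambda)$ of endomorphisms of degree $r$. We write $\bar X$ for the class of $X$.

\begin{definition}
For a distribution $D$ and $r\ge0$, let
\[
\ff^r(D)=\sum_{\Lambda:\ \Lambda_0=\cO^n}D(\fg_{\Lambda,r})\,z^\Lambda,
\qquad \ff(D)=\ff^0(D).
\]
Thus the coefficient of $z^\Lambda$ in $\ff^r(D)$ is $D(\fg_{\Lambda,r})/\vol(G_\Lambda)$.
\end{definition}

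For an endomorphism $u$ of a finite-dimensional $\F_q$-space, let $\Fl(u)$ be the generating function of $u$-stable flags, weighted by the dimensions of their graded pieces. It is a symmetric function. Indeed, to exchange two adjacent dimensions it suffices to know that an endomorphism has as many stable subspaces of dimension $j$ as of codimension $j$. This holds because it is similar to its transpose. Hence $\ff(D)=\int_{\fgl_n(\cO)}\Fl(X\bmod\varpi)\,dD(X)$ is a symmetric function of degree $n$.

Let $\one_\lambda$ be the characteristic function of the standard parahoric subalgebra of type $\lambda$, divided by the volume of the parahoric subgroup. The coefficient of $m_\lambda$ in $\ff(D)$ is $D(\one_\lambda)$. In terms of the Hall pairing,
\begin{equation}\label{eq:pairing}
\langle\ff(D),h_\lambda\rangle=D(\one_\lambda).
\end{equation}

\subsection{Distributions of a given slope}
Let $s=a/b\ge0$ be in lowest terms. A matrix has \emph{slope} $s$ if all its eigenvalues have valuation $s$; this forces $n=b\ell$ for an integer $\ell$. A distribution has slope $s$ if it is supported on the open and closed set of such matrices.

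If $X$ has slope $s$, then $\theta=X^b\varpi^{-a}$ has unit determinant and bounded powers. We draw two consequences.
\begin{enumerate}
\item[(S1)] If $X\in\fg_{\Lambda,r}$ with $r<s$, then $\bar X$ is nilpotent. Indeed, $X^{bN}=\varpi^{aN}\theta^N$ lies in $\fg_{\Lambda,(bNr)+}$ for large $N$.
\item[(S2)] If $X\in\fg_{\Lambda,s}$, then $X\Lambda_t=\Lambda_{t+s}$ for all $t$. Indeed, $\theta\Lambda_t\subset\Lambda_t$ is an equality, so each of the $b$ inclusions that compose it is one.
\end{enumerate}
Conversely, any $X$ with $X\Lambda_t=\Lambda_{t+s}$ for all $t$ has slope $s$.

Let $D$ have slope $s$. By (S2), only filtrations for which $\dim\gr_t\Lambda$ has period $1/b$ contribute to $\ff^s(D)$. So $\ff^s(D)$ is a series of degree $\ell$ in the variables
\[
y_t=z_tz_{t+1/b}\cdots z_{t+(b-1)/b},\qquad 0\le t<1/b .
\]
It is symmetric in these variables. To see this, fix $X$ and fix the lattices $\Lambda_t$ with $t\in\frac1b\Z$, subject to $X\Lambda_t=\Lambda_{t+s}$. The ways to complete them to a filtration satisfying (S2) correspond to the $\theta$-stable flags in $\Lambda_0/\Lambda_{1/b}$, since all other lattices are obtained by applying monomials in $X^{\pm1}$ and $\varpi^{\pm1}$. Thus $\ff^s(D)$ is a linear combination of functions $\Fl(u)$. From now on we regard it as a symmetric function of degree $\ell$.

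\subsection{Parabolic induction}
Let $n=n_1+n_2$. Let $\fp\subset\fg$ be the stabilizer of $F^{n_1}$, with nilradical $\fn=\Hom(F^{n_2},F^{n_1})$. For distributions $D_i$ on $\fgl_{n_i}(F)$, put
\[
(D_1*D_2)(\phi)=\int_K\iiint\phi\Big(g\begin{pmatrix}X_1&Y\\0&X_2\end{pmatrix}g^{-1}\Big)\,dY\,dD_1(X_1)\,dD_2(X_2)\,dg,
\]
where $\fn(\cO)$ has volume $1$. This is the usual parabolic induction \cite[\S13]{Ko}. It is associative, and $D_1*D_2$ is invariant because the inner integral, as a function of $g\in G$, is a density on the Grassmannian.

\begin{lemma}\label{lem:mult}
We have $\ff(D_1*D_2)=\ff(D_1)\ff(D_2)$. If $D_1$ and $D_2$ have slope $s$, then so does $D_1*D_2$, and $\ff^s(D_1*D_2)=q^{-sn_1n_2}\,\ff^s(D_1)\ff^s(D_2)$.
\end{lemma}

\begin{proof}
The claim about the slope is clear. In computing $\ff^r(D_1*D_2)$ we may drop the integral over $K$, since we sum over $K$-stable sets of filtrations. Each $\Lambda$ induces filtrations $\Lambda^1$ of $F^{n_1}$ and $\Lambda^2$ of the quotient $F^{n_2}$, and $z^\Lambda=z^{\Lambda^1}z^{\Lambda^2}$. Fix $(\Lambda^1,\Lambda^2)$ and put $\fn_r=\fn\cap\fg_{\Lambda^1\oplus\Lambda^2,r}$.

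A flag in $\F_q^n$ is split by some complement of $\F_q^{n_1}$. So the $\Lambda$ inducing the given pair form the orbit of $\Lambda^1\oplus\Lambda^2$ under $1+\fn(\cO)$, which has $1/\vol(\fn_0)$ elements. Conjugation by this group only translates $Y$. The total contribution of the orbit is therefore
\[
D_1(\fg_{\Lambda^1,r})\,D_2(\fg_{\Lambda^2,r})\,\frac{\vol(\fn_r)}{\vol(\fn_0)}.
\]
For $r=0$ the ratio is $1$. For $r=s$ and a nonzero contribution, $\fg_{\Lambda^1,s}$ contains some $X_1$ of slope $s$. Then $\fn_s=X_1\fn_0$ by (S2), and the ratio is $|\det X_1|^{n_2}=q^{-sn_1n_2}$.
\end{proof}

\subsection{Shalika germs}\label{ss:germs}
Let $\varepsilon_j$ be the Dirac measure at $0\in\fgl_j(F)$. As in \cite{Ho} and \cite[\S2]{KT}, the integral over the nilpotent orbit of Jordan type $\mu^t$ is normalized to be $I_{\mu^t}=\varepsilon_{\mu_1}*\varepsilon_{\mu_2}*\cdots$. The Shalika germs of $\gamma\in\fgl_n(\cO)$ are the coefficients in
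\begin{equation}\label{eq:germs}
I_\gamma(\phi)=\sum_{\mu\vdash n}\Gamma_\mu(\gamma)\,I_\mu(\phi).
\end{equation}
In \cite{KT} this expansion is taken on Iwahori-invariant test functions, which include the $\one_\lambda$. The next lemma shows that the $\one_\lambda$ already determine the germs.

\begin{lemma}\label{lem:germs}
There are unique numbers $\Gamma_\mu(\gamma)$ such that \eqref{eq:germs} holds for all $\phi=\one_\lambda$. We have $\ff_\gamma=\ff(I_\gamma)$, and so $I_\gamma(\one_\lambda)=\langle\ff_\gamma,h_\lambda\rangle$.
\end{lemma}

\begin{proof}
The coefficient of $m_\lambda$ in $\ff(\varepsilon_j)$ is the number of flags of type $\lambda$ in $\F_q^j$, a $q$-multinomial coefficient. By the Cauchy identity, this is also the coefficient of $m_\lambda$ in $\tilde h_j$. Lemma \ref{lem:mult} gives $\ff(I_{\mu^t})=\tilde h_\mu$. These functions form a basis, since $q$ is not a root of unity. Now apply \eqref{eq:pairing}.
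\end{proof}

The germs on the group are the same, because on $K$ the function $\one_\lambda$ is the normalized characteristic function of the parahoric subgroup.

\section{Descent}\label{sec:descent}

In this section we show that $\ff^s(D)$ determines $\ff(D)$. We need one lemma over the residue field.

Let $W$ be a finite-dimensional $\F_q$-space graded by $\R/\Z$. The form $\tr(XY)$ pairs $\End^r(W)$ perfectly with $\End^{-r}(W)$. For a flag $\cF=(0=W^0\subset W^1\subset\dots\subset W)$ of graded subspaces, put
\begin{align*}
\fp^r_\cF&=\{Y\in\End^r(W):YW^j\subset W^j\text{ for all }j\},\\
\fn^r_\cF&=\{Y\in\End^r(W):YW^j\subset W^{j-1}\text{ for all }j\ge1\}.
\end{align*}
The annihilator of $\fp^r_\cF$ is $\fn^{-r}_\cF$.

\begin{lemma}\label{lem:finite}
Let $\phi$ be a complex function on $\End^r(W)$ that is invariant under conjugation by graded automorphisms.
\begin{enumerate}
\item If $\phi$ sums to zero over every $\fn^r_\cF$, then it vanishes on nilpotent elements.
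\item If $\phi$ sums to zero over every $\fp^r_\cF$, then it sums to zero over every subspace $\fa$ whose annihilator $\fa^\perp$ consists of nilpotent elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be nilpotent. We use descending induction on $\sum_{j\le\dim W}\dim\ker X^j$. Take $W^j=\ker X^j$, so that $X\in\fn^r_\cF$. Every $Y\in\fn^r_\cF$ has $\ker Y^j\supset\ker X^j$ for all $j$. If some inclusion is strict, then $\phi(Y)=0$ by induction. Otherwise $X$ and $Y$ have homogeneous Jordan bases with the same block sizes and degrees, so they are conjugate. The sum of $\phi$ over $\fn^r_\cF$ is thus a positive multiple of $\phi(X)$.

(2) Fix a nontrivial additive character $\chi$ of $\F_q$ and put $\hat\phi(Y)=\sum_X\phi(X)\chi(\tr XY)$. This is an invariant function on $\End^{-r}(W)$, and for every subspace $\fa$ we have $\sum_{\fa^\perp}\hat\phi=|\fa^\perp|\sum_{\fa}\phi$. So (1) applies to $\hat\phi$, and the claim follows.
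\end{proof}

\begin{proposition}\label{prop:descent}
Let $D$ have slope $s$. If $\ff^s(D)=0$, then $\ff^r(D)=0$ for all $r\in[0,s]$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_n$ be the standard basis. For $x\in\R^n$, consider the filtration $\Lambda_t=\bigoplus_i\varpi^{\lceil t-x_i\rceil}\cO v_i$. Its lattices $\fg_{\Lambda,r}$ are
\[
\fg_{x,r}=\{X:\val X_{ij}\ge r+x_j-x_i\text{ for all }i,j\},
\]
and $\fg_{x,r+}$ is given by the strict inequalities. Every filtration is conjugate to one of these with $x\in[0,1]^n$.

Suppose the claim fails. Let $r$ be the supremum of the $r'\in[0,s]$ such that $D(\fg_{x',r'})\ne0$ for some $x'$. Only finitely many lattices $\fg_{x',r'}$ have $x'\in[0,1]^n$ and $r'\in[0,s]$. By compactness, there is a sequence of pairs $(x',r')$, converging to some $(x,r)$, along which $\fg_{x',r'}$ is a fixed lattice $\fa$ with $D(\fa)\ne0$. Passing to the limit in the inequalities gives
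\[
\fg_{x,r+}\subset\fa\subset\fg_{x,r}.
\]
Let $W$ be the graded space attached to $x$, with basis $\bar v_i$. Define an invariant function on $\End^r(W)$ by $\phi(\bar X)=D(X+\fg_{x,r+})$. Then $D(\fa)$ is the sum of $\phi$ over $\bar\fa=\fa/\fg_{x,r+}$. We show that this sum is zero.

Any graded flag $\cF$ in $W$ is conjugate to a coordinate flag, given by $W^j=\langle\bar v_i:w_i\le j\rangle$ for some $w\in\Z_{>0}^n$. For such a flag and small $\epsilon>0$, the inequalities above show that the preimages of $\fp^r_\cF$ and $\fn^r_\cF$ in $\fg_{x,r}$ are
\[
\fg_{x-\epsilon w,\,r}\qquad\text{and}\qquad\fg_{x-\epsilon w,\,r+\epsilon},
\]
respectively.

Suppose $r<s$. By the choice of $r$, the function $\phi$ sums to zero over every $\fn^r_\cF$. So it vanishes on nilpotent elements, by Lemma \ref{lem:finite}(1). It vanishes on all other elements by (S1). Hence $D(\fa)=0$.

Suppose $r=s$. Since $\ff^s(D)=0$, the function $\phi$ sums to zero over every $\fp^s_\cF$. Write $\fa=\fg_{x',r'}$ with $r'\le s$, and put $\xi=x'-x$. Then $\bar\fa$ is spanned by the matrix units $\bar v_j\mapsto\bar v_i$ of degree $s$ with $\xi_j-\xi_i\le s-r'$. So $\bar\fa^\perp$ is spanned by matrix units $\bar v_i\mapsto\bar v_j$ with $\xi_j-\xi_i>s-r'\ge0$. These all raise $\xi$ strictly, so $\bar\fa^\perp$ consists of nilpotent elements. Lemma \ref{lem:finite}(2) gives $D(\fa)=0$.

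In both cases we have a contradiction.
\end{proof}

\section{Haar measure and lattice paths}\label{sec:haar}

In this section we compute both symmetric functions for Haar measure. We normalize the additive Haar measure on $\fg$ so that the subset $K\subset\fg$ has volume $1$. On $K$ it then agrees with the Haar measure of $G$.

For $n\ge1$ and $m\ge0$, let $\cN(n,m)$ be the set of \emph{polygons} of width $n$ and height $m$. These are the sequences $\nu=((n_1,m_1),(n_2,m_2),\dots)$ of integer vectors with sum $(n,m)$ such that $n_i>0$ and $0\le m_1/n_1<m_2/n_2<\cdots$. Let $\Omega_\nu\subset\fg$ be the open and closed set of matrices with $n_i$ eigenvalues of valuation $m_i/n_i$ for each $i$. Let $H_\nu$ be the restriction of Haar measure to $\Omega_\nu$. The polygon with one side is written $(n,m)$.

\begin{lemma}\label{lem:haartop}
If $s=a/b$ and $(n,m)=(b\ell,a\ell)$, then $\ff^s(H_{(n,m)})=q^{-nm}h_\ell$.
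\end{lemma}

\begin{proof}
Let $z^\Lambda$ be any monomial of degree $\ell$ in the $y_t$. Then $\Lambda$ and its shift by $s$ have the same monomial, so some $g\in G$ satisfies $g\Lambda_t=\Lambda_{t+s}$ for all $t$. By (S2) and its converse, the elements of slope $s$ in $\fg_{\Lambda,s}$ form the set $gG_\Lambda$. Its additive volume is $|\det g|^n\vol(G_\Lambda)=q^{-nm}\vol(G_\Lambda)$. So every monomial has coefficient $q^{-nm}$.
\end{proof}

Now consider north-east lattice paths $\pi$ from $(0,0)$ to $(n,m)$ that end with an east step. The lower convex hull of such a path is a polygon in $\cN(n,m)$. Let $|\pi|$ be the number of unit squares between $\pi$ and the horizontal axis, and put
\[
P_\nu=\sum_{\pi\text{ with hull }\nu}q^{-|\pi|}h_\pi .
\]

\begin{proposition}\label{prop:haar}
For every polygon $\nu$ we have $\ff(H_\nu)=P_\nu$.
\end{proposition}

\begin{proof}
We show that both $A_\nu=P_\nu$ and $A_\nu=\ff(H_\nu)$ satisfy
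\begin{align}
A_{(n,0)}&=h_n,\label{eq:base}\\
A_\nu&=q^{-m_1(n-n_1)}A_{(n_1,m_1)}A_{\nu'},\label{eq:factor}\\
\sum_{\nu\in\cN(n,m),\ m_1>0}A_\nu&=q^{-n}\sum_{\nu\in\cN(n,m-1)}A_\nu\qquad(m\ge1).\label{eq:shift}
\end{align}
In \eqref{eq:factor}, $\nu$ has width $n$ and at least two sides, and $\nu'$ is $\nu$ without its first side.

These relations determine $A_\nu$ by induction on the height $m$. Indeed, \eqref{eq:factor} expresses every term on the left of \eqref{eq:shift}, except $A_{(n,m)}$, through polygons of smaller height. So \eqref{eq:shift} determines $A_{(n,m)}$. Then \eqref{eq:base} and \eqref{eq:factor} determine the terms with $m_1=0$.

\smallskip
\emph{Paths.} Relation \eqref{eq:base} is clear. A path with hull $\nu$ is the concatenation of arbitrary paths with hulls $(n_1,m_1)$ and $\nu'$. The second piece begins with a north step, so no horizontal runs merge. It is raised by $m_1$, which adds $m_1(n-n_1)$ squares beneath it. This proves \eqref{eq:factor}. The paths with $m_1>0$ are those that begin with a north step. Deleting this step removes $n$ squares, which proves \eqref{eq:shift}.

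\smallskip
\emph{Haar measure: \eqref{eq:base} and \eqref{eq:factor}.} The first relation is Lemma \ref{lem:haartop} with $s=0$. For the second, put $n'=n-n_1$. By Lemma \ref{lem:mult} it suffices to show that
\begin{equation}\label{eq:jacobian}
H_\nu=q^{-m_1n'}\,H_{(n_1,m_1)}*H_{\nu'},
\end{equation}
and it is enough to test this on $K$-invariant functions.

Each $X\in\Omega_\nu$ has a unique stable subspace of dimension $n_1$ on which it has slope $m_1/n_1$. Reducing this subspace modulo $\varpi$ divides $\Omega_\nu$ into $\binom{n}{n_1}_q$ parts, permuted transitively by $K$. The part belonging to $\F_q^{n_1}$ is parametrized bijectively by
\[
(Z,X')\longmapsto(1+Z)X'(1+Z)^{-1}.
\]
Here $Z\in\varpi\fn^-(\cO)$, where $\fn^-$ is the transpose of $\fn$, and $X'\in\fp$ has diagonal blocks in $\Omega_{(n_1,m_1)}$ and $\Omega_{\nu'}$. Up to conjugation by $1+Z$, the differential is $(\dot Z,\dot X')\mapsto[\dot Z,X']+\dot X'$. So the Jacobian has absolute value
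\[
|\det(\ad X'\mid\fg/\fp)|=\prod|\alpha-\beta|=q^{-m_1n'},
\]
where $\alpha$ and $\beta$ run over the eigenvalues of the two blocks, and we use $\val\alpha<\val\beta$.

This computation uses the measures that give volume $1$ to the integral matrices. For these, $Z$ ranges over a set of volume $q^{-n_1n'}$, and $GL_j(\cO)$ has volume $c_j=\prod_{i\le j}(1-q^{-i})$. Since $q^{-n_1n'}\binom{n}{n_1}_q=c_n/(c_{n_1}c_{n'})$, passing to our normalization gives \eqref{eq:jacobian}.

\smallskip
\emph{Haar measure: \eqref{eq:shift}.} Fix $\Lambda$. Comparing coefficients of $z^\Lambda$, we must show that
\begin{multline}\label{eq:vol}
\vol\{X\in\fg_{\Lambda,0}:\bar X\text{ nilpotent},\ \val\det X=m\}\\
=q^{-n}\vol\{X\in\fg_{\Lambda,0}:\val\det X=m-1\}.
\end{multline}

First let $W$ be an $\F_q$-space of dimension $w\ge1$ and let $W'\subset W$ be a hyperplane. We claim that, in each rank, there are as many nilpotent endomorphisms of $W$ as there are maps $W\to W'$. Let $U\subset W$ have dimension $j$. A map $W\to U$ is nilpotent exactly when its restriction to $U$ is. By the theorem of Fine and Herstein, the number of such maps is
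\[
q^{j^2-j}q^{j(w-j)}=q^{j(w-1)}=|\Hom(W',U)|.
\]
By induction on $U$, there are as many nilpotent endomorphisms with image exactly $U$ as maps $W'\to W$ with image $U$. Summing over $U$ and transposing proves the claim.

Let $\cdots\supset L_i\supset L_{i+1}\supset\cdots$ be the distinct lattices of $\Lambda$, and put $W_i=L_i/L_{i+1}$. Choose hyperplanes $W'_i\subset W_i$, periodically in $i$. The volume of the set of $X$ with given $\bar X$ and $\val\det X=m$ is invariant under multiplying $\bar X$ by $G_\Lambda$ on either side. So it depends only on the ranks of $\bar X$ on the $W_i$. By the claim, on the left of \eqref{eq:vol} we may replace nilpotence by the condition that $\bar XW_i\subset W'_i$ for all $i$.

This condition says that $XL_i\subset L'_i$, where $L_i'\subset L_i$ is the preimage of $W_i'$. The $L'_i$ form a periodic chain with $\dim L'_i/L'_{i+1}=\dim W_i$. Hence $L'_i=gL_i$ for some $g\in G$, and $\val\det g=1$. The condition is therefore $X\in g\,\fg_{\Lambda,0}$. Left multiplication by $g$ raises $\val\det$ by $1$ and scales volumes by $q^{-n}$. This proves \eqref{eq:vol}.
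\end{proof}

\section{Computation of the orbital symmetric function}\label{sec:proof}

In this section we assemble the three steps and then apply the result along a tower of fields.

\subsection{The slope formula}
For $s=a/b$ in lowest terms, put
\[
\Delta_s(\ell)=\tfrac12\big(ab\ell^2-(a+b-1)\ell\big).
\]
The diagonal of a $b\ell\times a\ell$ rectangle passes through $(a+b-1)\ell$ squares, so $\Delta_s(\ell)$ is the number of whole squares above it.

\begin{theorem}\label{thm:slope}
Every distribution $D$ of slope $s=a/b$ on $\fgl_{b\ell}(F)$ satisfies
\[
\ff(D)=q^{\Delta_s(\ell)}\,\psi_s\big(\ff^s(D)\big).
\]
\end{theorem}

\begin{proof}
First let $D=H_{(n,m)}$ with $(n,m)=(b\ell,a\ell)$. The paths in $P_{(n,m)}$ are those that stay weakly above the diagonal. A half-turn carries such a path $\pi$ to a path $\pi'\in\mathbb D_{a,b,\ell}$ with the same horizontal runs. There are $\Delta_s(\ell)-\area(\pi')$ squares above $\pi$, so $|\pi|=nm-\Delta_s(\ell)+\area(\pi')$. Proposition \ref{prop:haar} gives $\ff(D)=q^{\Delta_s(\ell)-nm}\psi_s(h_\ell)$. By Lemma \ref{lem:haartop}, this is the asserted formula.

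If the formula holds for $D_1$ and $D_2$, then it holds for $D_1*D_2$. This follows from Lemma \ref{lem:mult}, because $\psi_s$ is multiplicative and
\[
\Delta_s(\ell_1+\ell_2)=\Delta_s(\ell_1)+\Delta_s(\ell_2)+s(b\ell_1)(b\ell_2).
\]
So the formula holds for $D_\lambda=H_{(b\lambda_1,a\lambda_1)}*H_{(b\lambda_2,a\lambda_2)}*\cdots$, for every $\lambda\vdash\ell$. Moreover, $\ff^s(D_\lambda)$ is a nonzero multiple of $h_\lambda$, and the $h_\lambda$ form a basis. Subtracting a linear combination of the $D_\lambda$ from a general $D$, we may therefore assume that $\ff^s(D)=0$. Then $\ff(D)=0$ by Proposition \ref{prop:descent}.
\end{proof}

\subsection{Tame extensions}
Let $E=F(\gamma)$ be a tamely ramified extension of degree $n$, with $\gamma\in\cO_E$, and identify $F^n$ with $E$. We have $E^\times=\varpi_E^\Z\times\cO_E^\times$ with $\vol(\cO_E^\times)=1$, and $\varpi_E^\Z$ acts freely on filtrations. Unfolding the orbital integral therefore gives
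\begin{equation}\label{eq:count}
\ff^r(I_\gamma)=\sum_{\Lambda}z^\Lambda,
\end{equation}
where $\Lambda$ runs over the filtrations of $E$ with $\gamma\in\fg_{\Lambda,r}$, modulo $\varpi_E^\Z$. In particular, $\ff_\gamma$ is unchanged when we add an element of $\cO$ to $\gamma$ or multiply it by an element of $\cO^\times$. The same is true of $\Xi(\gamma)$.

Let $F\subset F'\subset E$, where $F'/F$ has ramification index $b$ and residue degree $f$. Following \cite{W2,KT}, call $\delta\in\cO_{F'}$ \emph{cuspidal} for $F'/F$ if $\val\delta=a/b$ with $\gcd(a,b)=1$, and $\delta^b\varpi^{-a}$ generates the residue field of $F'$ over $\F_q$. Since $b$ is prime to $q$, the $b$-th power map is bijective on $1+\fm_E$ and on $1+\fm_{F'}$.

\begin{lemma}\label{lem:field}
Let $\gamma=\delta\gamma'$, where $\delta$ is cuspidal for $F'/F$ of valuation $s=a/b$ and $\gamma'\in1+\fm_E$. Compute $\ff_{\gamma'}$ and $\Xi(\gamma')$ over $F'$, noting that $E=F'(\gamma')$. Then
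\[
\ff^s(I_\gamma)=\tau_f(\ff_{\gamma'}),
\qquad
\Xi(\gamma)=f\,\Xi(\gamma')+\Delta_s(n/b).
\]
\end{lemma}

\begin{proof}
Moving a factor in $1+\fm_{F'}$ from $\delta$ to $\gamma'$, we may assume that $\zeta=\delta^b\varpi^{-a}$ is a root of unity of order prime to $q$. Choose integers $i,j$ with $ia+jb=1$. Then $\varpi'=\delta^i\varpi^j$ is a uniformizer of $F'$ and $\cO_{F'}=\cO[\zeta,\varpi']$. In particular $F'=F(\delta)$.

Put $\theta=\gamma^b\varpi^{-a}=\zeta\gamma'^{\,b}$. The closure of $\theta^\Z$ is the product of $\langle\zeta\rangle$ and the closure of $(\gamma'^{\,b})^\Z$. The latter is a pro-$p$ group, where $p$ is the residue characteristic, so it contains $\gamma'$. Hence $\gamma'$ stabilizes every lattice that $\theta$ stabilizes. By (S2), $\gamma\in\fg_{\Lambda,s}$ if and only if
\[
\delta\Lambda_t=\Lambda_{t+s}\quad\text{and}\quad\gamma'\Lambda_t=\Lambda_t\qquad\text{for all }t.
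\]
The first condition says exactly that the $\Lambda_t$ are $\cO_{F'}$-lattices with $\varpi'\Lambda_t=\Lambda_{t+1/b}$. So the two conditions say that $(\Lambda_{t/b})_t$ is a $\gamma'$-stable filtration over $F'$. Dimensions over $\F_q$ are $f$ times those over the residue field of $F'$. The first formula now follows from \eqref{eq:count}, applied over $F$ and over $F'$.

For the second, let $S$ and $S'$ be the half-sums of valuations in the definitions of $\Xi(\gamma)$ and $\Xi(\gamma')$. If $\sigma$ and $\sigma'$ differ on $F'$, then $\sigma\delta/\sigma'\delta$ is a nontrivial root of unity of order prime to $q$. So $\val(\sigma\gamma-\sigma'\gamma)=s$. If they agree on $F'$, this valuation is $s+\val(\sigma\gamma'-\sigma'\gamma')$. There are $bf$ embeddings of $F'$, and $\val=\frac1b\val_{F'}$. Thus $S=s\binom n2+fS'$, and
\[
\Xi(\gamma)-f\,\Xi(\gamma')=s\binom n2-\frac{n-n/b}{2}=\Delta_s(n/b).\qedhere
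\]
\end{proof}

\begin{definition}\label{def:tower}
A \emph{tower} for $\gamma$ consists of fields $F=F_k\subset\dots\subset F_0=E$ and elements $\gamma=\gamma_k,\dots,\gamma_0$ of $E$ such that
\[
\gamma_i=c_i+\delta_i\gamma_{i-1}\qquad(1\le i\le k),
\]
where $c_i\in\cO_{F_i}$, the element $\delta_i$ is cuspidal for $F_{i-1}/F_i$, and $\gamma_{i-1}\in1+\fm_E$. Its \emph{invariants} are the residue degree $f_i$ and ramification index $p_i$ of $F_{i-1}/F_i$, together with $q_i=\val_{F_{i-1}}(\delta_i)$.
\end{definition}

The factorizations $\gamma_i=\eta_i(1+\delta_i\gamma_{i-1})$ of \cite[Proposition 5.25]{KT} are towers in this sense, with the same invariants. We prove Theorem \ref{thm:general} for the invariants of any tower.

A tower always exists. If $E\neq F$, choose $c\in\cO$ so that $\val(\gamma-c)=a/b$ is maximal. Write $(\gamma-c)^b\varpi^{-a}=\zeta\gamma'^{\,b}$, with $\gamma'\in1+\fm_E$ and $\zeta$ a root of unity of order prime to $q$. Then $\delta=(\gamma-c)/\gamma'$ satisfies $\delta^b=\zeta\varpi^a$, so it is cuspidal for $F(\delta)/F$. By maximality $\delta\notin F$, and we continue with $\gamma'$ over $F(\delta)$.

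\begin{proof}[Proof of Theorem \ref{thm:general}]
We use induction on $k$. If $k=0$, then $n=1$, $\ff_\gamma=h_1$ and $\Xi(\gamma)=0$. Otherwise we may subtract $c_k$ from $\gamma$, after which $\gamma$ has slope $s=q_k/p_k$. Lemma \ref{lem:germs}, Theorem \ref{thm:slope} and Lemma \ref{lem:field} give
\begin{equation}\label{eq:step}
\ff_\gamma=q^{\Xi(\gamma)-f_k\Xi(\gamma_{k-1})}\,\psi_{q_k/p_k}\tau_{f_k}(\ff_{\gamma_{k-1}}).
\end{equation}
Now apply the induction hypothesis over $F_{k-1}$, whose residue field has $q^{f_k}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\gamma=\sum a_r\varpi^r$, the terms with $r<r_k$ have integer exponents, so their sum $c$ lies in $\cO$. The term $\delta=a_{r_k}\varpi^{r_k}$ is cuspidal for $F(\varpi^{1/p_k})/F$, and $\gamma'=(\gamma-c)/\delta$ lies in $1+\fm_E$. With respect to the uniformizer $\varpi^{1/p_k}$, the distinguished exponents of $\gamma'$ are $p_k(r_i-r_k)$ for $i<k$. So its Newton pairs are $(p_1,q_1),\dots,(p_{k-1},q_{k-1})$.

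By induction, $\gamma$ has a tower with invariants $(1,q_i,p_i)$. Theorem \ref{thm:general} gives
\[
\ff_\gamma=q^{\Xi(\gamma)}\psi_{q_k/p_k}\cdots\psi_{q_1/p_1}(h_1)=q^{\Xi(\gamma)}\,\omega\,\ff_{\vec p,\vec q}\big|_{q\mapsto q^{-1}}.
\]
Finally, $\Xi(\gamma)$ depends only on the Newton pairs, by Lemma \ref{lem:field}.
\end{proof}

\begin{remark}
Equation \eqref{eq:step} is the first display of \cite[Theorem 5.27]{KT}. To rewrite Theorem \ref{thm:general} in terms of the maps $\varphi_{a/b}$, one moves $\omega$ past each $\tau'_f$. On functions of degree $j$ this produces a sign $(-1)^{(f-1)j}$. That sign appears to be missing from the second display of the same theorem. It is trivial in the inertially elliptic case.
\end{remark}

\begin{remark}\label{rmk:levi}
Let $\gamma$ be regular semisimple with elliptic blocks $\gamma^{(1)},\dots,\gamma^{(j)}$, and let $\mathfrak l$ be the corresponding Levi subalgebra. The descent formula for orbital integrals \cite[\S13]{Ko} states that
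\[
I_\gamma=|\det(\ad\gamma\mid\fg/\mathfrak l)|^{-1/2}\,I_{\gamma^{(1)}}*\dots*I_{\gamma^{(j)}}.
\]
By Lemma \ref{lem:mult}, $\ff_\gamma$ is the same factor times $\prod_i\ff_{\gamma^{(i)}}$. This covers all tamely ramified regular semisimple elements of $\fgl_n(\cO)$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $q$ be odd and $\gamma=\varpi^{3/2}\in\fgl_2(\cO)$. Then $\Xi(\gamma)=1$ and $\psi_{3/2}(h_1)=h_{11}+q^{-1}h_2$. So
\[
\ff_\gamma=qh_{11}+h_2=\frac{q^2}{q-1}\,\tilde h_{11}-\frac1{q-1}\,\tilde h_2 .
\]
The coefficients are the germs $\Gamma_{(2)}(\gamma)$ and $\Gamma_{(11)}(\gamma)$ tabulated in \cite{KT}.
\end{example}

\begin{example}
Let $\gamma=\varpi\zeta$, where the unit $\zeta$ generates the residue field of the unramified quadratic extension. The invariants are $(2,1,1)$ and $\Xi(\gamma)=1$. We have $\tau_2(h_1)=2h_2-h_{11}$ and $\psi_1(h_2)=h_{11}+q^{-1}h_2$, so $\ff_\gamma=qh_{11}+2h_2$. Thus $I_\gamma(\one_{(2)})=q+2$, which is the number of vertices in a ball of radius one in the tree of $PGL_2(F)$.
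\end{example}

\end{document}
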